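# Continuation Beyond a Splash for the Free Boundary Problem in Ideal Compressible Magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the collision of two bodies of plasma in three-dimensional ideal compressible magnetohydrodynamics, with zero total pressure on the plasma–vacuum interface. We prove that the flow continues past the first contact, through a change of topology, as a piecewise smooth entropy solution, and that this solution is locally unique in its class. Two fast shocks and a current-vortex sheet issue from the expanding contact curve. The data have finite regularity and no symmetry. The main hypothesis is the stability of the planar collision determined by the two states at the splash point. Under Trakhinin's condition on these states, we verify it for all slow collisions, and for collisions of any speed in a weakly magnetized stiffened gas.

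## 1. Introduction

The subject of this paper is the evolution of a plasma–vacuum interface after it has touched itself. In a moving region $\Omega(t)\subset\mathbb R^3$, the plasma obeys the equations of ideal compressible magnetohydrodynamics (MHD):
$$
\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho v)=0,\\
&\partial_t(\rho v)+\nabla\cdot(\rho v\otimes v-H\otimes H)+\nabla q=0,\\
&\partial_tH-\nabla\times(v\times H)=0,\qquad \nabla\cdot H=0,\\
&\partial_t\big(\rho E+\tfrac12|H|^2\big)+\nabla\cdot\big((\rho E+p)v+H\times(v\times H)\big)=0 .
\end{aligned}\tag{1.1}
$$
Here $q=p+\frac12|H|^2$ and $E=e+\frac12|v|^2$. The internal energy $e$ is a smooth function of the specific volume $\upsilon=1/\rho$ and the entropy $S$, with $p=-e_\upsilon$, $e_S>0$, and $a^2:=\partial p/\partial\rho>0$. We write
$$U=(q,v,H,S),\qquad D=\partial_t+v\cdot\nabla,\qquad c_A^2=|H|^2/\rho,\qquad c_f^2=a^2+c_A^2 .$$
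The density is positive up to the interface. If $\boldsymbol n$ is its outer normal and $\mathcal V$ its normal speed, then
$$v\cdot\boldsymbol n=\mathcal V,\qquad q=0,\qquad H\cdot\boldsymbol n=0\qquad\text{on }\partial\Omega(t).\tag{1.2}$$

Trakhinin–Wang [30] proved local well-posedness of (1.1)–(1.2) under the Rayleigh–Taylor sign condition $\nabla_{\boldsymbol n}q<0$, and Lindblad–Zhang [18] obtained a priori estimates without loss of derivatives. For nonzero vacuum fields, see Secchi–Trakhinin [26] and Secchi–Trakhinin–Wang [27]. All these results require an embedded interface.

A free surface can lose this property while the flow stays smooth. Such *splash* singularities were constructed for incompressible fluids by Castro et al. [3] and Coutand–Shkoller [9]. For versions of incompressible MHD, see Hao–Yang [11], Hong–Luo–Zhao [14], and Córdoba–Enciso–Hernandez [7]. These works end at the time of contact, and we know of no continuation theorem for ideal MHD.

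We show that (1.1)–(1.2) does have a continuation. The two bodies merge along a current-vortex sheet, and a fast shock enters each of them. The geometry comes from the engineering theory of drop impact (Heymann [13], Lesser [16]). At first the contact curve outruns every wave, so the shocks remain attached to it. The magnetic field is essential to the proof. Without it, the middle front would in general be a three-dimensional vortex sheet, which is violently unstable.

Each front has been studied separately. For shocks we refer to Majda [19] and Métivier–Zumbrun [23], and for current-vortex sheets to Trakhinin [28, 29] and Chen–Wang [4]. Several fronts issuing from one edge were treated by Li–Yu [17] in one dimension, by Harabetian [12] for analytic data, and by Métivier [20] for two shocks. For two-dimensional gas dynamics, see Chen–Li [6] and Jia–Luo [15].

As in [20] and Alinhac [1], we blow up the edge, construct a Taylor expansion there, and estimate the remainder with a large power weight. We also use Trakhinin's secondary symmetrization [28] and the anisotropic spaces of Chen [5]. Two further ingredients allow us to couple the fronts. First, the unknowns are material labels, for which all magnetic constraints become identities or affine boundary conditions. Second, we recover the sheet by a contraction in a trace space, so that no derivative is lost between the sheet and the shocks. This matters because waves are reflected between them infinitely often near the edge.

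The result is local in time. It does not cover the later stage, in which the shocks are expected to overtake the contact curve, and it does not assert uniqueness among all weak solutions.

Section 2 states Theorems 2.1 and 2.2 and reduces the problem to a fixed domain. Section 3 solves the linearized problem. Theorem 2.1 is proved in Section 4 and Theorem 2.2 in Section 5. Appendix A contains the algebra of the symmetric form.

## 2. Nonlinear Problem and Main Theorems

### 2.1 Splashes and Their Continuations

**Definition 2.1.** A *splash of class $C^K$* is a pair of solutions $(U_0^\pm,\Omega^\pm(t))$, $|t|<T_0$, of (1.1)–(1.2), whose states and boundaries are $C^K$ in spacetime, with the following property. The closures of $\Omega^\pm(t)$ are disjoint for $t<0$, meet only at $x=0$ for $t=0$, and never meet outside a fixed ball.

For $t>0$ these *free flows* ignore each other and may overlap. Under the sign condition, and in the geometry of [30], they are supplied by the theorem of that paper. Our argument is local, so it also applies to two parts of one body.

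Let $\boldsymbol e_1$ be the inner normal of $\Omega^+(0)$ at the origin, and put $x'=(x_2,x_3)$ and $\bar U_0^\pm=U_0^\pm(0,0)$. We always assume that the approach speed is positive:
$$\omega:=\bar v^-_{0,1}-\bar v^+_{0,1}>0 .$$
By the implicit function theorem, the two boundaries then intersect near the origin in an *edge* $\{t=t_*(x'),\ x_1=x_*(x')\}$. We have $t_*(0)=0$ and $t_*(x')>0$ for $x'\ne0$.

A *collision wave* is a piecewise constant solution of (1.1), depending on $x_1/t$, with consecutive states $\bar U_0^-,\bar U^-,\bar U^+,\bar U_0^+$ and front speeds $\sigma^-<\sigma<\sigma^+$. The outer fronts are shocks. The middle front is a current-vortex sheet: it moves with the plasma, $H$ is tangent to it, and $q$ is continuous across it. After a Galilean transformation, $\sigma=0$.

On a shock we use the following eight jump conditions, which imply the remaining one:

* four *kinematic* conditions, namely those for mass, for $\nabla\cdot H=0$, and for the last two components of the induction equation;
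* four *dynamic* conditions, namely those for momentum and energy.

Consider either shock of the wave in a frame where it is at rest, the downstream region is $x_1>0$, and the downstream state has $v=u\boldsymbol e_1$ and $H=B\boldsymbol e_2$. Let $u_0$ be the upstream speed, $j=\rho u=\rho_0u_0$ the mass flux, and $w=u_0-u$.

If $0<u<c_f$, the shock is noncharacteristic, so the jump conditions can be solved locally for the downstream state. In particular, the nearby shocks with the same normal and upstream state are parametrized by $j$. Also, a displacement $\psi e^{\tau t+ik\cdot x'}$ of the front produces the linearized downstream trace $\psi V_\sharp(\tau,k)$, with $V_\sharp$ linear.

For $\operatorname{Re}\tau>0$, let $\mathbb E(\tau,k)$ be the seven-dimensional space of traces of decaying modes of the linearized symmetric system, which is (A.1) with $\lambda=0$. Majda's uniform Lopatinskii condition reads
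$$\inf\big\{\operatorname{dist}(V_\sharp(\tau,k),\mathbb E(\tau,k)):\ \operatorname{Re}\tau>0,\ |\tau|^2+|k|^2=1\big\}>0.\tag{2.1}$$

For two states with fields orthogonal to $\boldsymbol e_1$, *Trakhinin's condition* [28] is
$$H^+\times H^-\neq0,\qquad |\lambda^\pm H^\pm|<\Big(\frac{a\,c_A}{c_f}\Big)^{\!\pm},\tag{2.2}$$
where the tangential part of $v^+-v^-$ is written as $\lambda^+H^+-\lambda^-H^-$.

**Definition 2.2.** A collision wave is *stable* if $\bar U^\pm$ satisfy (2.2) and each shock has the following properties.

1. It strictly increases density and entropy, with $u<c_f$ downstream and $u_0>c_f$ upstream.
2. It satisfies (2.1) and $b:=jw'(j)/w>0$.
3. Downstream, $a\neq c_A$ or $2u>a$.

**Definition 2.3.** A *continuation of class $C^n$* on $[0,T]$ consists of three $C^{n+1}$ fronts $x_1=\varphi^-,\varphi,\varphi^+$ over $\{t_*(x')\le t\le T\}$ and two solutions $U^\pm$ of (1.1), of class $C^n$ in the closed wedges between them. We require the following.

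* The fronts meet along the edge, and $\varphi^-<\varphi<\varphi^+$ elsewhere.
* The front $\varphi$ is a current-vortex sheet between $U^-$ and $U^+$.
* The front $\varphi^\pm$ is an entropy-increasing fast shock between $U_0^\pm$ and $U^\pm$.

The continuation is *tangent* to a collision wave if its states and front speeds at the origin are those of the wave.

Ahead of the shocks, and away from the contact region, we keep the free flows. The resulting flow occupies $\Omega^+(t)\cup\Omega^-(t)$. It is bounded near the edge, which has codimension two. Hence, with all densities and fluxes extended by zero to the vacuum, it satisfies (1.1) and the entropy inequality in the sense of distributions, also across $t=0$.

**Theorem 2.1 (Continuation).** *Fix a stable collision wave. There is an integer $n_0$, and for each $n\ge n_0$ an integer $K$, such that the following holds for every splash of class $C^K$ whose states $\bar U_0^\pm$ are the outer states of the wave.*

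*For some $T>0$, the splash has a continuation of class $C^n$ on $[0,T]$ tangent to the wave. Any two continuations of class $C^{n_0}$ tangent to the wave coincide for all sufficiently small $t>0$.*

**Theorem 2.2 (Explicit conditions).** *Suppose that the states $\bar U_0^\pm$ at the splash point satisfy (2.2). Then they are the outer states of a stable collision wave, and Theorem 2.1 applies, in each of the following cases.*

(a) *We have $p_{\upsilon\upsilon}\ge0$, and $0<\omega<\omega_*$. The threshold $\omega_*>0$ depends only on the equation of state and on the components of $\bar U_0^\pm$ other than the normal velocities.*

(b) *The plasma is a stiffened gas, $e=\upsilon^{1-g}\exp S+p_*\upsilon$ with $g>1$ and $p_*>0$, the speed $\omega>0$ is arbitrary, and $|\bar H_0^\pm|<H_*$. The threshold $H_*>0$ depends only on $g,p_*,\bar\rho_0^\pm$, and $\omega$.*

**Remark 2.1.** Such splashes occur. In cylindrical coordinates $(\varrho,\vartheta,\zeta)$, the twisted flux tube
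$$v=0,\qquad H=B\boldsymbol e_\zeta+\iota\varrho\,\boldsymbol e_\vartheta,\qquad q=\tfrac12\iota^2(1-\varrho^2),\qquad S=\text{const},\qquad \varrho<1,$$
solves (1.1)–(1.2) for a stiffened gas if $B$ and $\iota\neq0$ are small. It also satisfies the sign condition. Let two such tubes with skew axes approach along their common perpendicular. They touch at one point, where $\lambda^\pm=0$. Thus (2.2) holds whenever the two fields at that point are not parallel.

### 2.2 Reduction to a Fixed Domain

A map $Y=(Y^1,Y^2,Y^3)$ with $\det\nabla Y>0$ determines $(\rho,v,H)$ through
$$DY=0,\qquad \rho=\det\nabla Y,\qquad H=\nabla Y^1\times\nabla Y^2 .\tag{2.3}$$
We call $Y$ a system of *labels*. The first and third lines of (1.1) then hold identically, since they say that the spacetime forms $dY^1\wedge dY^2\wedge dY^3$ and $dY^1\wedge dY^2$ are closed. Likewise, the kinematic jump conditions hold across any hypersurface on which two systems of labels agree.

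Near the origin, each free flow has labels $Y_0^\pm$ such that $Y_0^\pm(0)=0$ and $Y_0^{1,\pm}=0$ on its boundary. Indeed, at $t=0$ take a half-disc transversal to $H\ne0$, with diameter on the boundary. Write its flux form as $dY^1\wedge dY^2$, with $Y^1=0$ on the diameter. Extend $Y^1,Y^2$ as constants along field lines, solve $H\cdot\nabla Y^3=\rho$, and transport $Y$ by the flow.

Extend $Y_0^\pm$ and $S_0^\pm$ to a full neighborhood of the origin. Let $\bar Y_0^\pm$ be the linear part of $Y_0^\pm$. The problem is invariant under simultaneous dilation of $t$, $x$, and $Y$. After a dilation, and a cutoff outside the unit ball, we may therefore assume that $(Y_0^\pm-\bar Y_0^\pm,S_0^\pm-\bar S_0^\pm)$ is supported in $|(t,x)|\le2$ and has arbitrarily small $C^{K-2}$ norm $\varepsilon$. Until Section 4.3 we assume that these *data* are $C^\infty$. We shall not use any equation for them.

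We have $\bar Y_0^{1,\pm}=c^\pm(x_1-\bar v^\pm_{0,1}t)$ with constants $c^\pm\ne0$. Since $\omega\neq0$, the relations
$$Y_0^{1,\pm}=c^\pm(r-\bar v_{0,1}^\pm s)$$
define global coordinates $(s,r,x')$ close to $(t,x_1,x')$. In these coordinates the edge is $s=r=0$.

We seek the sheet as $r=sf(s,x')$ and the shocks as $r=sf^\pm(s,x')$. Both wedges are parametrized by $M=\{s>0,\ 0\le z\le1,\ x'\in\mathbb R^2\}$ through
$$r=sR^\pm,\qquad R^\pm=(1-z)f+zf^\pm .$$
In the wedges we put $Y^\pm=Y_0^\pm+sy^\pm$. The unknown is $\mathbf u=(y^\pm,S^\pm,f,f^\pm)$. The requirements that $Y^\pm=Y_0^\pm$ on the shocks and $Y^{1,\pm}=0$ on the sheet become the affine conditions
$$y^\pm|_{z=1}=0,\qquad y^{1,\pm}|_{z=0}=-c^\pm(f-\bar v^\pm_{0,1}).\tag{2.4}$$
The second of these makes $D$ and $H\cdot\nabla$ tangent to the sheet.

Let $E_v=\rho Dv+\nabla q-H\cdot\nabla H$ and $E_S=DS$. It remains to solve
$$\mathbb F(\mathbf u):=\Big(sE_v^\pm,\ sE_S^\pm,\ [q]\big|_{z=0},\ \text{dynamic jumps at }z=1\Big)=0,\tag{2.5}$$
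where $[q]=q^+-q^-$ and the jumps are formed with the conormals $d(r-sf^\pm)$. The energy equation in the wedges then follows from the Gibbs relation. For $\varepsilon=0$, the collision wave gives a solution $\bar{\mathbf u}$ of (2.4)–(2.5). It depends only on $z$, and $\bar y^\pm$ is affine in $z$.

On $M$ we use the vector fields
$$Z_0=s\partial_s,\qquad Z_1=z(1-z)\partial_z,\qquad Z_2=s\partial_2,\qquad Z_3=s\partial_3 .$$
The coordinate derivatives of $(s,r,x')$, multiplied by $s$, become
$$Z_0-\frac{R+Z_0R}{\partial_zR}\partial_z,\qquad s\partial_r=\frac{\partial_z}{\partial_zR},\qquad Z_i-\frac{Z_iR}{\partial_zR}\partial_z\quad(i=2,3).$$
Thus $\mathbb F$ is a second-order nonlinear operator in $Z_0,Z_2,Z_3,\partial_z$, and it contains no negative power of $s$.

## 3. Well-posedness of the Linearized Problem

### 3.1 Main Result for the Linearized Problem

Let
$$\varpi=s^{-\gamma}e^{-\kappa(s+t_*(x'))},\qquad \Gamma=\gamma+\kappa s,\qquad\gamma\ge1,\quad\kappa\ge0 .$$
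We take $\kappa=0$ except in the proof of uniqueness, where the unknowns vanish for $s\ge1$. Denote by $\|\cdot\|$ the norm of $L^2(M,\varpi^2s^{-3}ds\,dz\,dx')$, and set
$$\|W\|_m=\sum_{|\alpha|\le m}\|Z^\alpha W\|,\qquad \|W\|_{m,*}=\sum_{|\alpha|+2l\le m}\|Z^\alpha\partial_z^lW\| .$$
We call $|\alpha|+2l$ the *weight* of $Z^\alpha\partial_z^l$. The supremum of all derivatives of $c$ of weight at most $i$ is denoted by $|c|_{i,\infty}$. Functions of $(s,x')$ are regarded as functions on $M$, and we write their norms as $|\cdot|_m$. We also need the trace norm
$$\langle g\rangle_m=\inf\big\{\|\tilde g\|_m+\|\partial_z\tilde g\|_{m-1}:\ \tilde g|_{z=0}=g\big\},\qquad |g|_{m-1}\lesssim\langle g\rangle_m\le|g|_m .$$

Let $\delta\mathbf u=(\delta y^\pm,\delta S^\pm,\phi,\psi^\pm)$ be a variation, and put $\delta R=(1-z)\phi+z\psi^\pm$. The good unknowns of [1] are
$$\dot y=\delta y-\delta R\,s\partial_ry,\qquad V=(\dot q,\dot v,\dot H,\dot S)=\delta U-\delta R\,s\partial_rU.\tag{3.1}$$
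Thus $\dot Y=s\dot y$ and $V$ are the variations at a fixed point $(t,x)$. A dot will always denote such a variation.

Define $\mathbb F_e'(\mathbf u)\delta\mathbf u$ by replacing the interior components of $\mathbb F'(\mathbf u)\delta\mathbf u$ with $s\dot E_v$ and $s\dot E_S$. In these components,
$$\mathbb F'(\mathbf u)\delta\mathbf u-\mathbb F_e'(\mathbf u)\delta\mathbf u=\delta R\;s\partial_r\mathbb F(\mathbf u).\tag{3.2}$$

**Theorem 3.1.** *There is an absolute constant $d_0$ with the following property. For $m\ge12$ there are $\varepsilon_0>0$ and $\gamma_0$ such that the statement below holds if $\gamma\ge\gamma_0$, $\varepsilon\le\varepsilon_0$, and $K$ is large.*

*Let $\mathbf u$ be smooth with bounded derivatives of every weight, satisfy (2.4), and equal $\bar{\mathbf u}$ for large $s$. Suppose that, for some $\Xi\ge1$,*
$$|\mathbf u-\bar{\mathbf u}|_{i+d_0,\infty}\le\varepsilon_0\,\Xi^{\,i}\qquad(0\le i\le m).\tag{3.3}$$
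*Then $\mathbb F'_e(\mathbf u)\delta\mathbf u=\mathbf f$ has a solution that satisfies the homogeneous form of (2.4) and*
$$\|\delta\mathbf u\|_{m,*}\le C\sum_{i=1}^m\Xi^{\,m-i}\|\mathbf f\|_{i+1,*}.\tag{3.4}$$
*The constant $C$ is independent of $\mathbf u$ and $\Xi$. For fixed $\gamma$, the solution constructed does not depend on $m$.*

We begin by replacing this problem with a symmetric one. On the sheet, $v^+-v^-$ and $H^\pm$ are orthogonal to $N:=\nabla(r-sf)|_{z=0}$. By (2.2), there are unique functions $\lambda^\pm(s,x')$ with
$$v^+-\lambda^+H^+=v^--\lambda^-H^-\qquad\text{at }z=0.\tag{3.5}$$
In each wedge let $\lambda=\chi(z)\lambda^\pm$, where $0\le\chi\le1$, $\chi(0)=1$, and $\chi=0$ for $z\ge1/2$. We treat $V$ and $\dot y$ as independent unknowns and consider
$$
\begin{aligned}
&\partial_t\dot\rho+\nabla\cdot(\dot\rho v+\rho\dot v)=\lambda\rho\,\nabla\cdot\dot H,\\
&\partial_t\dot H-\nabla\times(\dot v\times H+v\times\dot H)=-(v-\lambda H)\,\nabla\cdot\dot H,\\
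&s\dot E_v=\mathbf f_v,\qquad s\dot E_S=\mathbf f_S,\qquad D(s\dot y)+\dot v\cdot\nabla Y=0 .
\end{aligned}\tag{3.6}
$$
At $z=1$ we impose $\delta y=0$ and the eight linearized jump conditions. The kinematic ones are homogeneous, and the dynamic ones take their data from $\mathbf f$.

On each side, introduce the unknown
$$W^\pm=\big(\dot q,\ (\dot v-\lambda\dot H)\cdot N,\ \dot v_2,\ \dot v_3,\ \dot H,\ \dot S,\ \dot y\big)^\pm .$$
Symmetrize the equations for $V$ as in Appendix A, and multiply the resulting operator by $s|f^\pm-f|$. Adding two boundary conditions at $z=0$, we arrive at a problem of the form
$$
\begin{aligned}
&LW:=\sum_{\mu=0,2,3}\mathbf A_\mu Z_\mu W+\mathbf A_1\partial_zW+\mathbf CW=F&&\text{in }M,\\
&([W_1],[W_2])=G&&\text{at }z=0,\\
&W^\pm-\sum_{\mu=0,2,3}\mathbf b^\pm_\mu Z_\mu\psi^\pm-\mathbf b^\pm\psi^\pm=g^\pm&&\text{at }z=1 .
\end{aligned}\tag{3.7}
$$
Sections 3.2–3.4 use only the following properties of (3.7). They also apply if the components $\dot y$ are omitted.

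* **(P1)** The matrices $\mathbf A_\mu=\operatorname{diag}(\mathbf A_\mu^+,\mathbf A_\mu^-)$ are symmetric. They and the $\mathbf b_\mu^\pm$ are uniformly close to those of the collision wave. In particular, $\mathbf A_0>0$.
* **(P2)** At $z=0$ we have $\mathbf A_1^\pm W^\pm\cdot W^\pm=\pm2W_1^\pm W_2^\pm$.
* **(P3)** Every coefficient $c$ satisfies $|c|_{i+6,\infty}\le C\,\Xi^{\,i}$ for $0\le i\le m$.

Property (P2) follows from (A.1), because $D$ and $H\cdot\nabla$ are tangent to the sheet. The other two follow from (3.3) and the chain rule.

**Convention.** The letter $c$ denotes scalar or matrix coefficients built from the basic state. Implicit constants are independent of $\gamma$ and $\kappa$.

We write the proofs for $\Xi=1$. Higher derivatives of the coefficients enter only through the Leibniz rule. In an estimate of order $m$, a term in which the unknown has order $m-i$ carries a coefficient of size at most $C\Xi^{\,i}$, by (P3). Here order $0$ is counted as order $1$. We may therefore multiply the estimate of each order $i$, $1\le i\le m$, by $\Xi^{\,m-i}$ and sum before absorbing terms. This gives the same estimates for the norms $\sum_{i=1}^m\Xi^{\,m-i}\|\cdot\|_i$, with constants and thresholds independent of $\Xi$.

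### 3.2 Preliminaries

We use two known theorems for a half-space $\{y_1>0\}\subset\mathbb R^4$, with time variable $y_0$.

**Theorem A.** *Consider a symmetric system $\sum A_\mu\partial_\mu W=F$ with boundary condition $W-\sum_{\mu\ne1}b_\mu\partial_\mu\psi=g$. Assume that a constant coefficient problem of this form has the following properties:*

* *$A_0>0$, and $A_1$ is invertible with exactly one negative eigenvalue;*
* *the uniform Lopatinskii condition holds;*
* *$A_1$ is positive definite on $\ker\sum\xi_\mu A_\mu$ whenever $\xi\in\mathbb R^4\setminus0$ and this kernel has dimension at least two.*

*Then, for uniformly nearby Lipschitz coefficients and large constants $\Gamma$,*
$$\Gamma\|W\|^2+|\nabla\psi|^2\lesssim\Gamma^{-1}\|F\|^2+|g|^2$$
*in $L^2$ norms with weight $e^{-\Gamma y_0}$. For smooth coefficients with bounded derivatives, data in $H^m$ vanishing in the past have a unique solution $(W,\psi)\in H^m\times H^{m+1}$ vanishing in the past. The solution operator is bounded on bounded time intervals.*

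The last hypothesis says that the multiple roots are totally nonglancing, so [23, Theorem 5.6] supplies smooth Kreiss symmetrizers. The estimate and the existence theorem follow from these by Majda's theory [19]; see also [22] and [2, Chapter 12].

By (2.1) and Lemma A.1, Theorem A applies to each shock of a stable wave. The components $\dot y$ only add incoming transport equations with Dirichlet data, and this preserves the hypotheses.

**Theorem B** (Rauch [24], Secchi [25]). *Consider a symmetric hyperbolic system with smooth coefficients and a homogeneous maximal nonnegative boundary condition. Suppose that its boundary matrix has constant rank on the boundary. Then a source vanishing in the past has a unique solution vanishing in the past. On bounded time intervals, the solution operator is bounded on every anisotropic space $H^m_*$.*

In a priori estimates we assume sufficient local regularity. Cutoffs in $\log s$ and $x'$ reduce them to compactly supported functions.

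**Lemma 3.1.**

(a) *We have $\|\Gamma W\|\le\|Z_0W\|$.*

(b) *For $\mu\neq1$,*
$$\Big|\int_{z=0}g\,Z_\mu g'\,\varpi^2s^{-3}ds\,dx'\Big|\lesssim\langle g\rangle_1\langle g'\rangle_1 .$$

(c) *Let $\kappa=0$, and let $\mathcal X=\sum_{\mu\ne1}c_\mu(s,x')Z_\mu$ be a vector field with $c_0\ge1/2$. If $|\eta|_1<\infty$ and $\mathcal X\eta+c\eta=g$, then $\gamma\langle\eta\rangle_m\lesssim\langle g\rangle_m$ for large $\gamma$.*

*Proof.* Since $Z_0\varpi=-\Gamma\varpi$, integration by parts gives $(\Gamma W,Z_0W)\ge\|\Gamma W\|^2$. This proves (a).

For (b), take extensions $\tilde g,\tilde g'$ and write the boundary integral as the integral over $M$ of $-\partial_z\big((1-z)\tilde gZ_\mu\tilde g'\big)$. In the term containing $Z_\mu\partial_z\tilde g'$, integrate by parts in $Z_\mu$. The derivative of the weight produces $O(\Gamma)\tilde g$, which is controlled by (a).

For (c), solve $\mathcal X\tilde\eta+c\tilde\eta=\tilde g$ along characteristics, with $z$ as a parameter. Do this first for $\tilde g$ vanishing near $s=0$, and then use density. The energy identities for $Z^\alpha\tilde\eta$ and $Z^\alpha\partial_z\tilde\eta$ give the required bound for $\tilde\eta$. The same identity on $z=0$ shows that the trace of $\tilde\eta$ is $\eta$. ∎

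### 3.3 Estimate in $L^2$

**Lemma 3.2.** *For large $\gamma$, solutions of the first and third lines of (3.7) satisfy*
$$\gamma\|W\|^2+|Z\psi|_0^2\lesssim\gamma^{-1}\|F\|^2+|g|_0^2+\Big|\int_{z=0}[W_1W_2]\,\varpi^2s^{-3}ds\,dx'\Big| .$$

*Proof.* Split $W$ by a cutoff in $z$ into a part supported in $z\ge1-\ell$ and a part vanishing near $z=1$, where $\ell>0$ is small and fixed. For the second part, use the energy identity, (P2), and the relations $Z_0\varpi=-\Gamma\varpi$ and $Z_i\varpi=O(\varepsilon)\Gamma\varpi$ for $i=2,3$.

For the first part, take a partition of unity with bounded overlap, subordinate to boxes $|s-s_0|+|x'-x'_0|\le\ell s_0$. In one box put $\Gamma_0=\gamma+\kappa s_0$ and
$$y_0=-\Gamma_0^{-1}\log\varpi,\qquad y_1=1-z,\qquad y'=x'/s_0 .$$
Then $\varpi=e^{-\Gamma_0y_0}$. For $\mu\ne1$, the field $Z_\mu$ differs from $\partial_{y_\mu}$ by $O(\ell+\varepsilon)$ and has uniformly Lipschitz coefficients. On each side, the principal part is therefore close to that of the planar shock, and Theorem A applies.

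Now sum over the boxes. The cutoffs and lower-order terms contribute $C\gamma^{-1}\|W\|^2+C|\psi|_0^2$. These terms are absorbed for large $\gamma$, by Lemma 3.1(a). ∎

### 3.4 Higher-order Energy Estimates

Put $\Pi=\operatorname{diag}(1,1,z,\dots,z)$ on each side. By (P2), $\mathbf A_1=c\,\Pi$. Conversely,
$$\Pi\partial_zW=c\,F+c\,ZW+c\,W .\tag{3.8}$$
Near $z=0$ this follows from (P2) and the first two rows on each side. Near $z=1$ the matrix $\mathbf A_1$ is invertible. In between, $\partial_z$ is a bounded multiple of $Z_1$.

**Lemma 3.3.** *For $m\ge1$ and large $\gamma$, solutions of (3.7) satisfy*
$$\gamma^{1/2}\|W\|_m+|Z\psi|_m\lesssim\|F\|_m+|g|_m+\langle ZG\rangle_m,\tag{3.9}$$
$$\|W\|_{m,*}\lesssim\|F\|_{m,*}+\|W\|_m .\tag{3.10}$$

*Proof.* Each commutator $[Z_\mu,\Pi\partial_z]$ has the form $c\,\Pi\partial_z$. Hence (3.8) yields
$$\|\Pi\partial_zW\|_{m-1}+\|LZ^\alpha W\|\lesssim\|F\|_m+\|W\|_m\qquad(|\alpha|\le m).\tag{3.11}$$
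Apply Lemma 3.2 to $Z^\alpha W$ for $1\le|\alpha|\le m$. If $Z^\alpha$ contains $Z_1$, all boundary terms vanish.

Otherwise, the commutator in the condition at $z=1$ is bounded by $C|\psi|_m\lesssim\gamma^{-1}|Z\psi|_m$. At $z=0$, writing $\{\cdot\}$ for the average of the two sides, we have
$$[Z^\alpha W_1\,Z^\alpha W_2]=Z^\alpha G_1\,Z^\alpha\{W_2\}+Z^\alpha G_2\,Z^\alpha\{W_1\}.$$
By Lemma 3.1(b) and (3.11), the integral of this expression is at most $C\langle ZG\rangle_m(\|W\|_m+\|F\|_m)$. The terms of order zero are controlled by Lemma 3.1(a). Summing and absorbing proves (3.9).

For (3.10), let $\mathrm D=Z^\alpha\partial_z^l$ have weight at most $m$, with $l\ge1$. Let $W^{I}$ denote the first two components on each side and $W^{II}$ the others. By (3.8), $\mathrm DW^I$ is bounded by
$$C\|F\|_{m,*}+C\|W\|_{m-1,*}\lesssim\|F\|_{m,*}+\gamma^{-1}\|W\|_{m,*}.$$
The same bound holds for $\mathrm DW^{II}$ away from $z=0$. Moreover, (3.8) gives
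$$\|\partial_zW^I\|_{m-1,*}\lesssim\|F\|_{m,*}+\|W\|_{m,*}.\tag{3.12}$$

Near $z=0$, the remaining rows of (3.7) form a symmetric system for $W^{II}$. By (P2), it involves only the fields $Z_\mu$, and its source is $F^{II}+cZW^I+cW$. Apply $\mathrm D$ to this system. The only source term of weight $m+1$ is $c\,\mathrm DZW^I$, which is controlled by (3.12).

With a cutoff $\chi(z)$, the energy identity has no boundary term, and it gives $\gamma\|\chi\mathrm DW^{II}\|\lesssim\|F\|_{m,*}+\|W\|_{m,*}$. Summation and absorption prove (3.10). ∎

**Lemma 3.4.** *Let $\kappa=0$, let $m\ge2$, and let $\gamma$ be large. Suppose that the coefficients are smooth with bounded derivatives and equal those of the collision wave for large $s$. Then (3.7) has a linear solution operator satisfying (3.9)–(3.10), defined whenever $\|F\|_{m,*}$, $|g|_m$, and $\langle(G,ZG)\rangle_m$ are finite.*

*Proof.* By cutoffs, mollification, and Lemma 3.3, it suffices to treat smooth data of compact support. After subtracting a lifting, we have $G=0$. The boundary condition at $z=0$ is then maximal nonnegative, by (P2).

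Suppose that the data vanish for $s\le s_0$. Split $F$ into a part supported near $z=1$ and a part supported away from $z=1$. Extend the coefficients to the corresponding half-spaces. Solve for the first part and for $g$ by Theorem A, and for the second part by Theorem B.

By finite speed of propagation, there is a fixed $\ell'>0$ such that, for $s\le(1+\ell')s_0$, neither solution reaches the other boundary or the region where its coefficients were changed. Their sum therefore solves (3.7) up to that time. Cutting it off in the second half of this interval leaves new smooth data, which vanish for $s\le(1+\ell'/2)s_0$. Repeating this step gives a smooth solution for all $s$.

For large $s$, all steps are identical after a dilation of $(s,x')$, and Theorems A and B lose no derivatives. The norms of order $m$ therefore grow at most like a power of $s$, with an exponent depending only on $m$ and the wave. For large $\gamma$ the weighted norms are finite, and Lemma 3.3 applies. ∎

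### 3.5 Proof of Theorem 3.1

On $z=0$, consider the tangential fields
$$\mathcal D^\pm=sD^\pm,\qquad\mathcal H^\pm=sH^\pm\cdot\nabla,\qquad\mathcal X=\mathcal D^\pm-\lambda^\pm\mathcal H^\pm .$$
By (3.5), $\mathcal X$ is the same on both sides. Since $H^+\times H^-\ne0$, each of $Z_0,Z_2,Z_3$ is a bounded combination of $\mathcal X,\mathcal H^+,\mathcal H^-$. Put $\beta^\pm=\mathcal X\log|s\,\partial_rY^{1,\pm}|$.

Let $\mathbf f_q$ be the component of $\mathbf f$ on $z=0$. Given $\phi$ with $\langle(\phi,Z\phi)\rangle_m<\infty$, solve (3.7) with
$$G=\big(\mathbf f_q-[s\partial_rq]\,\phi,\ [\beta]\,\phi\big).\tag{3.13}$$
Then define $\delta y$ and $\delta S$ by (3.1).

*Step 1: recovery of the constraints.* Let $(\rho^\flat,v^\flat,H^\flat)$ be the variation produced by $\dot Y=s\dot y$ in (2.3). The last equation of (3.6) gives $v^\flat=\dot v$. This variation satisfies the linearized mass, induction, and divergence equations, because these are identities in $Y$. Since $\delta y=0$ at $z=1$, it also satisfies the linearized kinematic jump conditions.

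Put $\hat H=\dot H-H^\flat$ and $\hat\rho=\dot\rho-\rho^\flat$. Then
$$\partial_t\hat H-\nabla\times(v\times\hat H)+(v-\lambda H)\nabla\cdot\hat H=0,\qquad\partial_t\hat\rho+\nabla\cdot(\hat\rho v)=\lambda\rho\nabla\cdot\hat H.\tag{3.14}$$
The mass flux through the shock is nonzero, so the four kinematic conditions force $\hat H=0$ and $\hat\rho=0$ at $z=1$.

Where $\lambda=0$, the first equation in (3.14) is a linear ordinary differential equation along particle paths. These paths enter through $z=1$, so $\hat H=0$ near $z=1$. Taking the divergence of that equation gives
$$\partial_t(\nabla\cdot\hat H)+\nabla\cdot\big((v-\lambda H)\nabla\cdot\hat H\big)=0 .$$
This transport field is tangent to $z=0$. For large $\gamma$, the weighted energy identity therefore yields $\nabla\cdot\hat H=0$. Applied to (3.14), it then yields $\hat H=0$ and $\hat\rho=0$. Thus $V$ is the variation generated by $(\dot Y,\dot S)$, and $\nabla\cdot\dot H=0$.

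The last identity expresses the $z$-derivative of $\dot H\cdot(s\,\partial_zR\,\nabla z)$ as $cZW+cW$. At $z=0$, this quantity equals $\dot H\cdot N$. Together with (3.11), we obtain
$$\langle\mathsf w\rangle_m\lesssim\|W\|_m+\|F\|_m,\qquad \mathsf w:=(W_2^+,\ \dot H^+\cdot N,\ \dot H^-\cdot N)|_{z=0}.\tag{3.15}$$

*Step 2: determination of the sheet.* On $z=0$ put $\phi^\pm=-\dot y^{1,\pm}/\partial_rY^{1,\pm}$. The homogeneous form of the second condition in (2.4) is precisely $\phi^+=\phi^-=\phi$.

On the sheet, $\nabla Y^1=(\partial_rY^1)N$. Linearizing $DY^1=0$ and $H\cdot\nabla Y^1=0$ therefore gives
$$W_2^\pm=(\mathcal X+\beta^\pm)\phi^\pm,\qquad\dot H^\pm\cdot N=(\mathcal H^\pm+c)\phi^\pm.\tag{3.16}$$
Let $\hat\phi=\phi^+-\phi^-$. Since $[W_2]=[\beta]\phi$, we have
$$(\mathcal X+\beta^-)\hat\phi=[\beta](\phi-\phi^+).\tag{3.17}$$

Set $\eta=(\phi^+,\hat\phi,Z\hat\phi)$. Using (3.16) and $\mathcal H^-\phi^+=\mathcal H^-\phi^-+\mathcal H^-\hat\phi$, we find
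$$Z\phi^+=c\,\mathsf w+c\,\eta .\tag{3.18}$$
Differentiate (3.17) and insert (3.18). This gives a closed transport system
$$\mathcal X\eta+c\eta=c\,\mathsf w+c\,\phi+c\,Z\phi .$$
By Lemma 3.1(c), (3.18), (3.15), (3.9), and (3.13),
$$\langle(\phi^+,Z\phi^+)\rangle_m\lesssim\langle\mathsf w\rangle_m+\gamma^{-1}\langle(\phi,Z\phi)\rangle_m\lesssim\|\mathbf f\|_{m+1}+\gamma^{-1/2}\langle(\phi,Z\phi)\rangle_m .$$
For large $\gamma$, the affine map $\phi\mapsto\phi^+$ is therefore a contraction. At its fixed point, (3.17) gives $\hat\phi=0$.

*Step 3: conclusion.* The resulting variation satisfies the homogeneous form of (2.4). By Step 1 and (3.13), it solves $\mathbb F'_e(\mathbf u)\delta\mathbf u=\mathbf f$. From (3.1) and (3.9)–(3.10),
$$\|\delta\mathbf u\|_{m,*}\lesssim\|W\|_{m,*}+|\phi|_m+|\psi|_m\lesssim\|\mathbf f\|_{m+1,*}.$$
The convention of Section 3.1 gives (3.4). Neither the solution operator of Lemma 3.4 nor the successive approximations depend on $m$. ∎

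## 4. Nash–Moser Iteration

### 4.1 Approximate Solution

Let $\mathcal P_l$ be the space of variations that depend only on $z$, satisfy the homogeneous form of (2.4), and have $\delta y^\pm$ and $\delta S^\pm$ polynomial of degrees at most $l+1$ and $l$, respectively. Let $\mathcal Q_l$ be the space of residuals whose boundary components are constant and whose interior components are polynomials in $z$ of degree at most $l-1$. Then
$$\dim\mathcal P_l=2(4l+7)+3-8=8l+9=\dim\mathcal Q_l .$$

**Lemma 4.1.** *Fix $J$. For large $K$ and small $\varepsilon$, there are unique $\mathbf u_l(x')\in\mathcal P_l$, $0\le l\le J$, with $\mathbf u_0$ small, such that*
$$\mathbb F\Big(\bar{\mathbf u}+\sum_{l\le J}s^l\mathbf u_l\Big)=O(s^{J+1}).$$
*They are smooth functions of finitely many derivatives of the data at the corresponding point of the edge. They vanish where the data are planar.*

*Proof.* Put $\zeta=sz$. For an expansion of this form, $sy^\pm$ and $S^\pm$ are polynomials in $(s,\zeta)$, and $r=sf+\zeta(f^\pm-f)$ is a regular change of coordinates. Hence $E_v$ and $E_S$ are smooth functions of $(s,\zeta,x')$. It follows that the coefficient of $s^l$ in $\mathbb F$ belongs to $\mathcal Q_l$.

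The fields $Z_2,Z_3$ raise the power of $s$. The equation of order zero is therefore a finite-dimensional equation for $\mathbf u_0(x')$. The equation of order $l\ge1$ is linear in $\mathbf u_l(x')$, with a source determined by the earlier coefficients. By the implicit function theorem and continuity, it suffices to show that
$$\mathcal P_l\to\mathcal Q_l,\qquad h\mapsto s^{-l}\mathbb F'(\bar{\mathbf u})(s^lh)$$
is injective for $\varepsilon=0$ and every $l\ge0$.

An element of the kernel gives a solution $V^\pm(t,x_1)$ of the linearized planar problem that is a homogeneous polynomial of degree $l$. On each side put $\xi=|x_1|$, $\nu=\pm\dot v_1$, and $I=\rho c_f$. The equations $\partial_t\dot q+\rho c_f^2\partial_\xi\nu=0$ and $\rho\partial_t\nu+\partial_\xi\dot q=0$ give
$$\dot q+I\nu=\alpha(c_ft-\xi)^l,\qquad\dot q-I\nu=\alpha'(c_ft+\xi)^l .$$

On the shock $\xi=ut$, the pair $(\dot q,\nu)$ is a multiple of $(q'(j),w'(j))$. Both entries are positive, since $q=jw$ and $b>0$. Thus $|\alpha'|\le\vartheta|\alpha|$ for some $\vartheta<1$. On the sheet, $\dot q^+=\dot q^-$ and $\nu^++\nu^-=0$, so that
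$$\sum_\pm\big((\alpha^2-\alpha'^2)/I\big)^\pm=0 .$$
Hence $\dot q=\nu=0$ on both sides.

It follows that the three front speeds are unperturbed and that $V=0$ on the shocks. The remaining equations now give $\partial_tV=0$, so $V=0$. In the same way, $\dot Y=0$. ∎

Choose $\chi(s)$ equal to $1$ for $s\le1$ and to $0$ for $s\ge2$, and set
$$\mathbf u^a=\bar{\mathbf u}+\chi(s)\sum_{l\le J}s^l\mathbf u_l .$$
Let $J>\gamma$. By Taylor's formula, any prescribed norm $\|\mathbb F(\mathbf u^a)\|_{i,*}$ over $\{s\le1\}$ is $O(\varepsilon)$, provided $K$ is large enough.

### 4.2 Iteration Scheme

In this subsection all indices of norms are even, and constants may depend on $\gamma$.

**Lemma 4.2.** *For any finite range of even indices there are smoothing operators $\mathcal S_\theta$, $\theta\ge1$, such that for $i\le i'$*
$$\|\mathcal S_\theta h\|_{i',*}\lesssim\theta^{\,i'-i}\|h\|_{i,*},\qquad\|h-\mathcal S_\theta h\|_{i,*}\lesssim\theta^{\,i-i'}\|h\|_{i',*}.$$
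*Consequently these norms satisfy the usual interpolation inequalities.*

*Proof* (cf. [1]). A partition into boxes and a dilation reduce the statement to unweighted norms on a half-space $\{z>0\}$, with conormal fields $\partial_y$ and $z\partial_z$. Average
$$h\big(y-a_1/\theta,\ e^{a_2/\theta}z+a_3/\theta^2\big)$$
against a product of smooth compactly supported kernels. We choose kernels with integral one and sufficiently many vanishing moments, supported in $a_3>0$.

The translations and dilations involved are uniformly bounded in the anisotropic norms. Their generators $\partial_y$, $z\partial_z$, and $\partial_z$ have weights $1$, $1$, and $2$. Taylor's formula therefore gives the second inequality.

For the first inequality, move derivatives onto the kernels, conormal ones first, until weight $i$ remains. Each conormal derivative costs $\theta$, and each $\partial_z$ costs $\theta^2$. Since $i$ is even, the process does not pass below weight $i$. ∎

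Let $\mathcal P$ be the projection onto the homogeneous form of (2.4) that replaces $\delta y^\pm$ by
$$\delta y^\pm-z\,\delta y^\pm|_{z=1}-(1-z)\big(\delta y^{1,\pm}|_{z=0}+c^\pm\phi\big)\boldsymbol e_1 .$$
It loses at most two derivatives. Let $\mathcal E$ denote restriction to $s\le1$, followed by a reflection extension supported in $s\le2$. Define
$$\mathcal F(h)=\mathcal E\,\mathbb F(\mathbf u^a+\chi\mathcal Ph).$$

Let $d$ be an absolute even constant, large enough to cover $d_0$ and all the fixed losses of derivatives below. We choose the other parameters in the following order:

1. an integer $m\ge40d$, divisible by $4$;
2. $\gamma\ge m$, so large that Theorem 3.1 applies at the orders $12$ and $m$;
3. $J>\gamma$, and then $K$;
4. a small $\varepsilon_1$, a large $\theta_0$, and finally a small $\varepsilon$.

Sobolev's inequality in the boxes gives $\sup|s^{-\gamma}h|\lesssim\|h\|_{6,*}$. If $\|h\|_{2d,*}\le\varepsilon_1$, the chain rule and interpolation therefore yield
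$$
\begin{gathered}
\|\mathcal F(h)\|_{m+d,*}\lesssim\varepsilon+\|h\|_{m+2d,*},\\
\|\mathcal F'(h)k\|_{d,*}\lesssim\|k\|_{2d,*},\qquad\|\mathcal F''(h)(k,k)\|_{d,*}\lesssim\|k\|_{2d,*}^2 .
\end{gathered}\tag{4.1}
$$

By interpolation, $\mathbf u=\mathbf u^a+\chi\mathcal Ph$ satisfies (3.3) with $\Xi=1+(\|h\|_{m+d,*}/\varepsilon_1)^{1/m}$. At order $12$ we may take $\Xi=1$. For smooth $h$, apply Theorem 3.1 with $\mathbf f=-\mathcal F(h)$. Using interpolation and (3.2), we obtain a variation $k$ such that
$$
\begin{gathered}
\|k\|_{0,*}\lesssim\|\mathcal F(h)\|_{d,*},\qquad
\|k\|_{m,*}\lesssim\|\mathcal F(h)\|_{m+d,*}+\|h\|_{m+d,*}\|\mathcal F(h)\|_{d,*},\\
\|\mathcal F(h)+\mathcal F'(h)k\|_{d,*}\lesssim\|\mathcal F(h)\|_{2d,*}\|k\|_{2d,*}.
\end{gathered}\tag{4.2}
$$

**Proposition 4.3.** *For small $\varepsilon$, there is $h$ with $\|h\|_{m/2,*}\le\varepsilon_1$ and $\mathcal F(h)=0$.*

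*Proof.* Put $h_0=0$, $\theta_{l+1}=\theta_l^{3/2}$, and $h_{l+1}=h_l+\mathcal S_{\theta_l}k_l$, where $k_l$ is given by (4.2) for $h=h_l$. We prove by induction that
$$\|h_l\|_{m/2,*}\le\varepsilon_1,\qquad\|\mathcal F(h_l)\|_{d,*}\le\theta_l^{-m/2},\qquad\|h_l\|_{m+2d,*}\le\theta_l^{5d}.\tag{4.3}$$
For $l=0$ this holds if $\varepsilon$ is small.

Assume (4.3) up to the index $l$. By (4.1), (4.2), and interpolation,
$$\|k_l\|_{i,*}+\|\mathcal F(h_l)\|_{i+d,*}\lesssim\theta_l^{-(m-i)/2+5di/m}\qquad(0\le i\le m).\tag{4.4}$$
For $i=m/2$ the exponent is at most $-d$. Summing the increments gives the first bound in (4.3) at the index $l+1$, if $\theta_0$ is large.

Next, $\|h_{l+1}\|_{m+2d,*}\lesssim\theta_l^{7d}$, which gives the third bound. Finally, Taylor's formula and (4.4), with $i=2d$ and $i=m$, give
$$\|\mathcal F(h_{l+1})\|_{d,*}\lesssim\theta_l^{-m+5d/2}+\|k_l-\mathcal S_{\theta_l}k_l\|_{2d,*}\lesssim\theta_l^{7d-m}\le\theta_l^{-3d}\,\theta_{l+1}^{-m/2}.$$
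This closes the induction. By (4.4), the sequence $h_l$ converges in $\|\cdot\|_{m/2,*}$, and its limit solves $\mathcal F(h)=0$. ∎

### 4.3 Proof of Theorem 2.1

*Step 1: existence.* The function $\mathbf u=\mathbf u^a+\mathcal Ph$ solves (2.4)–(2.5) for $s\le1$. All derivatives of $\mathcal Ph$ of weight at most $m/2-8$ are $O(s^\gamma)$.

Each derivative in the regular coordinates $(s,\zeta,x')$ is $s^{-1}$ times a smooth combination of $Z_\mu$ and $\partial_z$. If $m$ is large in terms of $n$, the labels, entropies, and fronts are therefore bounded in $C^{n+2}$ up to the edge, on bounded sets. These bounds depend on the data only through $\varepsilon$. Mollifying the data and applying the Arzelà–Ascoli theorem removes the assumption that they are $C^\infty$.

At the origin $\mathbf u_0=0$, so the solution is tangent to the collision wave. The strict entropy and Lax inequalities persist nearby. Since $\sigma^+>0>\bar v^+_{0,1}$ and $\sigma^-<0<\bar v^-_{0,1}$, each shock lies inside its free flow. Its upstream state is therefore the given one, and not the artificial extension.

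In the wedges, and in the overlap of the free flows near the origin, we have $|t-t_*(x')-s|\le s/2$. Recall that $t_*>0$ for small $x'\neq0$. For small $T$, the component of these sets in $\{t\le T\}$ that contains the origin thus lies in the ball where the data were not modified. By Definition 2.1 and compactness, the free flows do not meet elsewhere for $t\le T$. Undoing the dilation gives the required continuation.

*Step 2: two continuations have the same expansion.* Let $U$ and $\tilde U$ be continuations of class $C^{n_0}$ tangent to the wave. After a dilation, both are close to the wave in $C^{n_0}$ on the unit ball.

For each of them, solve $DY=0$ with $Y=Y_0^\pm$ on the shocks. Particle paths are transversal to the shocks up to the edge, so $Y$ is regular there. The fields defined by (2.3) satisfy the same transport equations and kinematic jump conditions as the given fields, and hence equal them. Also $Y^1=0$ on the sheet, because the paths on the sheet start at the edge.

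Thus both continuations solve (2.4)–(2.5) near the origin, and their Taylor expansions have the form used in Lemma 4.1. By that lemma, they agree to any prescribed order $J$ along the edge, if $n_0$ is large. We fix $\gamma$, depending only on the wave, large enough for the estimates of order one below. We then take $J>\gamma+2$, so that all norms below are finite.

*Step 3: the difference vanishes.* Extend $\tilde U^\pm$ as $C^{n_0}$ functions beyond their wedges. On the wedges of $U$ put
$$V=\tilde U-U,\qquad\phi=\tilde f-f,\qquad\psi^\pm=\tilde f^\pm-f^\pm .$$
Points of the two configurations with the same $(s,z,x')$ differ in $r$ by $s((1-z)\phi+z\psi^\pm)$. By the mean value formula, $\tilde U$ therefore satisfies (1.1) on the wedges of $U$, up to terms $c\phi+c\psi$.

Subtract the equations, keeping the principal coefficients of $U$. Symmetrize with the functions $\tilde\lambda^\pm$ given by (3.5) for $\tilde U$. Define $W$ as in Section 3.1, using $\tilde\lambda^\pm$ and omitting $\dot y$. On the sheet, subtraction gives
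$$[\dot q]=c\phi,\qquad\dot v^\pm\cdot N=(\tilde{\mathcal D}^\pm+c)\phi,\qquad\dot H^\pm\cdot N=(\tilde{\mathcal H}^\pm+c)\phi,\tag{4.5}$$
where $\tilde{\mathcal D}^\pm$ and $\tilde{\mathcal H}^\pm$ are the tangential fields of $\tilde U$. On the shocks we apply the mean value formula to the jump conditions. We obtain a problem (3.7) satisfying (P1)–(P3), with
$$F=c\phi+c\psi,\qquad G=c\phi,\qquad g=0,\qquad s\nabla\cdot\dot H=c\phi+c\psi .$$

Multiply the unknowns by a cutoff in $s+t_*(x')$ that equals $1$ on $[0,T_1]$ and vanishes beyond $2T_1$. For small $T_1$, the products are supported near the origin and extend by zero. Away from their support, we interpolate the coefficients with those of the wave. The cutoff produces errors of norm $O(e^{-\kappa T_1})$.

By (4.5), $Z\phi=c\,\mathsf w+c\phi$, up to these errors. Use (3.8) and the divergence relation to bound $\langle\mathsf w\rangle_1$. Absorbing $|\phi|_0\le\gamma^{-1}|\phi|_1$, we bound first $|\phi|_1$ and then $\langle Z\phi\rangle_1$:
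$$|\phi|_1+\langle Z\phi\rangle_1\lesssim\|W\|_1+|\psi|_0+O(e^{-\kappa T_1}).$$
Insert this into (3.9) with $m=1$, and use $|\psi|_1\lesssim\gamma^{-1}|Z\psi|_1$. For our fixed large $\gamma$, we get
$$\|W\|_1+|\phi|_1+|\psi|_1=O(e^{-\kappa T_1})$$
uniformly in $\kappa$. Letting $\kappa\to\infty$ shows that the two continuations agree where $s+t_*(x')<T_1$. This set contains the wedges for all small $t$. ∎

## 5. Stable Collision Waves

We now prove Theorem 2.2. For $H_1=0$, the tangential velocity and $H/\rho$ are continuous across a shock. The remaining jump conditions are those of a gas with internal energy $e+|H/\rho|^2/(2\upsilon)$, pressure $q$, and sound speed $c_f$.

The main task is to verify (2.1). For related results, see Gardner–Kruskal [10] on perpendicular shocks, Métivier [21] on weak shocks, and [23] on weak fields.

We work in the shock frame of Section 2.1. Let $A_0,\dots,A_3$ be the matrices of (A.1) for $\lambda=0$. Relative to $A_0$, the matrix $A_1$ has the eigenvalues $u\pm c_f$ and $u$. For $\operatorname{Re}\tau>0$, there is thus exactly one mode
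$$(\tau A_0+\mu A_1+ik_2A_2+ik_3A_3)V_*=0,\qquad\operatorname{Re}\mu>0.\tag{5.1}$$
Symmetry of the matrices gives
$$\mathbb E(\tau,k)=\{V:\ V_*^{\mathsf T}A_1V=0\},\qquad\overline{V_*}^{\,\mathsf T}A_1V_*<0.\tag{5.2}$$
Hence we must bound $|V_*^{\mathsf T}A_1V_\sharp|/|V_*|$ from below for $|\tau|^2+|k|^2=1$. Put $\Lambda=\tau+u\mu$.

### 5.1 Slow Collisions

The effective gas has $q_{\upsilon\upsilon}>0$, so the classical theory of weak shocks applies [8]. Small values $q>0$ parametrize compressive, entropy-increasing Lax shocks with
$$\frac{dw}{dq}\Big|_{q=0}>0,\qquad\delta:=1-\frac{u^2}{c_f^2}\asymp q,\qquad\frac{dS}{dq}=O(\delta^2).$$
For small $\omega$, the equation $w^+(q)+w^-(q)=\omega$ therefore determines a collision wave. Condition (2.2) and the inequality $2u>a$ hold by continuity.

We have $j^2\,d\upsilon/dq=-1+\delta+O(\delta^2)$. Differentiating $q=jw=j^2(\upsilon_0-\upsilon)$ and $p=q-\frac12|H|^2$ gives
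$$b=\frac2\delta+O(1),\qquad\Theta:=\frac{dp}{dq}=\frac{a^2}{c_f^2}+O(\delta),\qquad u_0=u+O(\delta).\tag{5.3}$$
It remains to prove (2.1).

A unit displacement of the front changes $j$ by $-\rho_0\tau$. To first order, the continuous normal field $H_n$ enters the other jump conditions only through $j[v_{\tan}]=H_n[H_{\tan}]$, where the brackets denote jumps across the shock. The upstream field is $(Bu/u_0)\boldsymbol e_2$. It follows that $V_\sharp$ has the components
$$
\begin{gathered}
\dot q=-(1+b)\rho_0w\tau,\qquad\dot p=\Theta\dot q,\qquad\dot H_1=ik_2Bw/u_0,\qquad\dot H_3=0,\\
\dot v=w\big(b\tau/u_0,\ i(1-c_A^2/u_0^2)k_2,\ ik_3\big).
\end{gathered}\tag{5.4}
$$

The only negative eigenvalue of $A_1$ is $O(\delta)$, and the others are bounded away from zero. By (5.2), the direction of $V_*$ is therefore within $O(\sqrt\delta)$ of the corresponding eigenvector. Normalizing $v_{*1}=-1$, we get
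$$q_*=\rho c_f+O(\sqrt\delta),\qquad p_*=\rho a^2/c_f+O(\sqrt\delta),\qquad v_{*2},v_{*3},H_{*1},H_{*3}=O(\sqrt\delta).$$
The momentum equations in (5.1) are
$$\rho\Lambda v_{*1}+\mu q_*=ik_2BH_{*1},\qquad\rho\Lambda v_{*2}+ik_2p_*=0,\qquad\rho\Lambda v_{*3}+ik_3q_*=ik_2BH_{*3}.$$
They imply $|k|+|c_f\mu-\Lambda|\lesssim\sqrt\delta\,|\Lambda|$. Consequently,
$$|k|+|\tau|\lesssim\sqrt\delta\,|\Lambda|,\tag{5.5}$$
and $|\Lambda|\ge1$ for small $\delta$.

We can now solve (5.1) without meeting a vanishing denominator. In a new normalization, for which $|V_*|\asymp|\Lambda|^2$,
$$
\begin{gathered}
q_*=\rho(\Lambda^2+c_A^2k_2^2),\qquad p_*=\rho\Lambda^2P,\qquad v_*=-\Lambda(\mu,\ ik_2P,\ ik_3),\\
H_{*1}=-ik_2B\mu,\qquad H_{*2}=B(\mu^2-k_3^2),\qquad S_*=0,
\end{gathered}
$$
where
$$P=\frac{a^2(\Lambda^2+c_A^2k_2^2)}{c_f^2\Lambda^2+a^2c_A^2k_2^2},\qquad\mu^2-k_3^2=\Big(\frac{\Lambda^2}{a^2}+k_2^2\Big)P.\tag{5.6}$$
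By (A.1),
$$V_*^{\mathsf T}A_1V=u\Big(\frac{p_*\dot p}{\rho a^2}+\rho v_*\cdot\dot v+H_*\cdot\dot H\Big)+q_*\dot v_1+v_{*1}\dot q .$$
Substituting (5.4), we obtain $V_*^{\mathsf T}A_1V_\sharp=(\rho w/u_0)\Delta$, where
$$
\begin{aligned}
\Delta={}&(1+b)\tau\big(\tau(\Lambda-\tau)+u^2k_3^2+u^2\Theta Pk_2^2\big)+b\tau\big(\tau\Lambda+c_A^2k_2^2\big)\\
&+uu_0\Lambda\big(k_3^2+(1-c_A^2/u_0^2)Pk_2^2\big)+c_A^2k_2^2(\Lambda-\tau).
\end{aligned}\tag{5.7}
$$

Define $\mathsf x$ and $\mathsf y$ by
$$\tau=\delta\,\mathsf x\,\Lambda,\qquad u^2\big(k_3^2+(1-a^2c_A^2/c_f^4)k_2^2\big)=\delta\,\mathsf y\,\Lambda^2 .$$
By (5.5), $\mathsf y=O(1)$ and $P=a^2/c_f^2+O(\delta)$. The dispersion relation in (5.6) becomes
$$(1-\delta\mathsf x)^2=1-\delta+\delta\mathsf y+O(\delta^2).$$
Since $\delta\mathsf x$ is small, it follows that $\mathsf x=O(1)$ and $2\mathsf x+\mathsf y=1+O(\delta)$.

Finally, insert (5.3) into (5.7) and use $a^4/c_f^2+c_A^2=c_f^2(1-a^2c_A^2/c_f^4)$. We find
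$$\frac{\Delta}{\delta\Lambda^3}=4\mathsf x^2+2\mathsf x\mathsf y+\mathsf y+O(\delta)=1+O(\delta),$$
uniformly in the frequency. Thus $|V_*^{\mathsf T}A_1V_\sharp|/|V_*|\gtrsim w\delta$. This proves (2.1) for each small $\delta>0$, and with it case (a). ∎

### 5.2 Weak Fields

For $H=0$, replacing $p$ by $p+p_*$ turns the stiffened gas into a polytropic gas. For every $\omega>0$, its collision problem has a solution with two shocks. These shocks have $b>0$ and are uniformly stable [19]. By the implicit function theorem, the wave persists for weak fields, together with property 1 of Definition 2.2 and the conditions $b>0$ and $c_A\neq a$.

The vectors $\lambda^\pm H^\pm$ are the same before and after the shocks. Both $a$ and $c_A$ increase across the shocks, and hence so does $ac_A/c_f$. Thus (2.2) passes from $\bar U_0^\pm$ to $\bar U^\pm$.

Suppose that (2.1) failed for a sequence of fields tending to zero. By compactness, we would obtain a nonzero solution of the equation in (5.1) for $H=0$, with $|\tau|^2+|k|^2=1$ and
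$$\operatorname{Re}\tau\ge0,\qquad\operatorname{Re}\mu\ge0,\qquad\overline{V_*}^{\,\mathsf T}A_1V_*\le0,\qquad V_*^{\mathsf T}A_1V_\sharp=0 .$$
The third condition forces $q_*\ne0$. Hence $\Lambda\neq0$, and $V_*$ is an acoustic mode with $\Lambda^2=a^2(\mu^2-|k|^2)$.

The two roots $\mu$ of this equation either have real parts of opposite signs, or are imaginary with fluxes $\overline{V_*}^{\,\mathsf T}A_1V_*$ of opposite signs, or coincide. The second and third conditions thus select a single mode. It must be the continuous extension to $\operatorname{Re}\tau\geq0$ of the gas-dynamical mode (5.1). The fourth condition now contradicts the uniform stability of the gas shock. This proves case (b) and completes the proof of Theorem 2.2. ∎

## Appendix A. The Symmetric Form

We recall the secondary symmetrization of [28]. Put $\dot p=\dot q-H\cdot\dot H$. Up to terms of order zero, the equations for $V$ in (3.6) are an invertible combination of the expressions
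$$
\begin{aligned}
e_p&=\frac{D\dot p}{\rho a^2}+\nabla\cdot\dot v-\lambda\nabla\cdot\dot H,& e_v&=\rho D\dot v+\nabla\dot q-H\cdot\nabla\dot H,\\
e_H&=D\dot H-H\cdot\nabla\dot v+H\,(\nabla\cdot\dot v-\lambda\nabla\cdot\dot H),& e_S&=D\dot S .
\end{aligned}
$$
Let $V'=(q',v',H',S')$ be a test vector, with $p'=q'-H\cdot H'$. Set
$$\mathsf a(V',V)=\frac{p'\dot p}{\rho a^2}+\rho v'\cdot\dot v+H'\cdot\dot H,\qquad\mathsf B(V)=\dot H-\frac{H\dot p}{\rho a^2}.$$
Expanding the combination
$$p'e_p+v'\cdot e_v+H'\cdot e_H+S'e_S-\lambda\big(\mathsf B(V')\cdot e_v+\rho v'\cdot(e_H-He_p)\big)$$
gives
$$
\begin{aligned}
&\mathsf a\big(V',(D+\lambda H\cdot\nabla)V\big)+S'D\dot S-\lambda\rho\big(\mathsf B(V')\cdot D\dot v+v'\cdot\mathsf B(DV)\big)\\
&\quad-v'\cdot(H\cdot\nabla)\dot H-H'\cdot(H\cdot\nabla)\dot v+q'(\nabla\cdot\dot v-\lambda\nabla\cdot\dot H)+(v'-\lambda H')\cdot\nabla\dot q .
\end{aligned}\tag{A.1}
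$$
This operator is symmetric. The quadratic form of its time coefficient is
$$\mathsf a(V,V)+\dot S^2-2\lambda\rho\,\dot v\cdot\mathsf B(V).$$
By the Cauchy–Schwarz inequality, it is positive definite if $\rho\lambda^2(1+c_A^2/a^2)<1$. This is the inequality in (2.2). In that case the combination above is also invertible.

**Lemma A.1.** *Consider the downstream state of a shock in a stable collision wave, in the shock frame and with $\lambda=0$. If $\xi\in\mathbb R^4\setminus0$ and $\ker\sum\xi_\mu A_\mu$ has dimension at least two, then $A_1$ is positive definite on this kernel.*

*Proof.* We have $A_1V\cdot V=uA_0V\cdot V+2\dot q\dot v_1$. The spatial part $\vec\xi$ of $\xi$ is nonzero.

Suppose first that $\xi_0+u\xi_1=0$. On the kernel, the equations give $\dot q=0$ if $\vec\xi\cdot H=0$, and $\dot v=0$ otherwise. In both cases the claim follows from $u>0$.

The nonzero slow, Alfvén, and fast roots are simple unless $\vec\xi$ is parallel to $H$. In that case the multiple roots are the Alfvén roots. If $a\neq c_A$, the kernel consists of transverse waves, for which $\dot q=0$.

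If $a=c_A$, the kernel also contains a sound wave. On the kernel we then have $\dot q=\dot p$ and
$$A_0V\cdot V=\frac{2\dot p^2}{\rho a^2}+2\rho(\dot v_1^2+\dot v_3^2)\ge\frac4a|\dot q\dot v_1| .$$
Hence $A_1\ge(u-a/2)A_0>0$ there. ∎
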